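# The optimal number of transition-selective pulses for the conditional phase shift gate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N$-qubit conditional phase shift gate can be built from transition-selective and spin-selective pulses. The composite $z$-pulse construction takes $3(2^{N-1}-1)$ transition-selective pulses, and geometric phases reduce this to $2(2^{N-1}-1)$. We show that the minimum is $(1+o(1))2^{N-2}$ for every nontrivial phase. The proof combines a lower bound of $2^{N-2}$ with an exact sequence consisting mostly of $2\pi$ pulses whose control states are tilted. A simpler sequence uses $3\cdot2^{N-3}$ pulses for every $N\ge3$. When spin-selective pulses are not allowed, we determine the minimum exactly. Reduced phase gates, Grover's search algorithm and the quantum Fourier transform are also treated.

## I. Introduction

Transition-selective pulses give direct access to multi-qubit logic in nuclear magnetic resonance (NMR), because each rotates one spin conditionally on all the others. They are also slow, so one wants to use few of them. Das, Mahesh and Kumar [1] built the $N$-qubit conditional phase shift gate from $2^N-1$ selective $z$-rotations of three pulses each. In a weakly coupled system, one spin-selective rotation replaces $2^{N-1}$ of these, leaving $3(2^{N-1}-1)$ transition-selective pulses.

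Later work produced each $z$-rotation as the geometric phase of two $\pi$ pulses [2–4]. This gives $2(2^{N-1}-1)$ pulses with spin-selective rotations and $2(2^N-1)$ without them. Spin-selective rotations can also turn the axis of a single pulse into $z$, which immediately gives $2^{N-1}-1$. We take this last count as the one to beat. Other work treats parallel schedules of selective rotations [5], and synthesis in ions and superconducting circuits with the diagonal part applied virtually or deferred [6,7]. We know of no earlier determination of the least number of pulses that physically produces the phase gate.

Let $K_N(\phi)$ be this number when spin-selective pulses are free. For $\phi\notin2\pi\mathbb Z$ and $N\ge3$ we prove

$$2^{N-2}\le K_N(\phi)\le 3\cdot2^{N-3},\tag{1}$$

$$K_N(\phi)=2^{N-2}\left[1+O\!\left(\sqrt{\frac{\log N}{N}}\right)\right]\quad\text{uniformly in }\phi .\tag{2}$$

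The upper bound in Eq. (1) is below $2^{N-1}-1$ for every $N\ge4$. Asymptotically, Eq. (2) improves the three counts above by factors of six, four and two, and no further constant factor can be gained. We also find the exact minimum without spin-selective pulses.

Throughout, pulses are ideal, evolution under the internal Hamiltonian is taken to be compensated, and there are no ancillas. Gates must be exact up to an overall phase. Coupling evolution is not used as a resource; with general two-qubit gates, circuits of polynomial size exist [8].

## II. The conditional phase shift gate

### A. Pulses and elementary operations

For a unit vector $a$, write

$$C_a(\phi)=I+(e^{i\phi}-1)|a\rangle\langle a|.$$

The conditional phase shift gate is $C_w(\phi)$, where $w$ is a computational basis state. A transition-selective pulse is

$$\exp\left[-\tfrac{i\theta}{2}\left(e^{-i\xi}|x\rangle\langle y|+e^{i\xi}|y\rangle\langle x|\right)\right],\tag{3}$$

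where the bit strings $x,y$ differ in one place and $\theta,\xi$ are arbitrary. Spin-selective pulses generate the *local* unitaries, which are tensor products of one-qubit unitaries. We absorb overall phases into them.

A *line* is a subspace $a_1\otimes\cdots\otimes\mathbb C^2\otimes\cdots\otimes a_N$, in which one qubit is free and the others are in arbitrary fixed pure states. A *line rotation* acts as an element of $SU(2)$ on a line and as the identity on its orthogonal complement.

Every element of $SU(2)$ is conjugate to an $x$-rotation. Line rotations are therefore exactly the conjugates of the pulses (3) by local unitaries. Moving all local unitaries to one end of a sequence shows that $K_N(\phi)$ is the least $k$ for which

$$V_k\cdots V_1=\Lambda\,C_w(\phi),\tag{4}$$

with line rotations $V_i$ and a local $\Lambda$. By local conjugation, $w$ may be any product state. Inverting a sequence changes the sign of $\phi$, so in the constructions we assume $0<\phi\le\pi$.

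The saving comes from a one-qubit identity. *Suppose that*

$$0<\beta<\pi,\qquad \beta\le\alpha\le\pi+\beta.\tag{5}$$

*Then there are a unit vector $v$ and an orthonormal basis $f,c$ of $\mathbb C^2$ such that*

$$C_v(\pi)\begin{pmatrix}e^{i\alpha}&0\\0&1\end{pmatrix}=e^{i\beta}|f\rangle\langle f|+e^{i(\alpha+\pi-\beta)}|c\rangle\langle c|.\tag{6}$$

To prove this, take $v=\cos(\vartheta/2)|0\rangle+\sin(\vartheta/2)|1\rangle$ with

$$\cos\vartheta=\frac{\sin(\alpha/2-\beta)}{\sin(\alpha/2)}.\tag{7}$$

Such an angle exists, since $\sin(\alpha/2)>0$ and

$$\sin^2(\alpha/2)-\sin^2(\alpha/2-\beta)=\sin\beta\,\sin(\alpha-\beta)\ge0.$$

The left side of Eq. (6) is unitary. Its determinant is $-e^{i\alpha}$ and its trace is $(1-e^{i\alpha})\cos\vartheta=e^{i\beta}-e^{i(\alpha-\beta)}$. It therefore has the two stated eigenvalues, which proves Eq. (6).

Conjugation by a diagonal unitary changes the relative phase of the components of $c$ freely. We may thus arrange that

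$$c=\cos\chi\,|0\rangle\pm\sin\chi\,|1\rangle\tag{8}$$

with either sign, where $\chi$ depends only on $\alpha$ and $\beta$.

In words, one reflection gives the phase $\beta$ to one state and leaves the remaining phase on a state $c$, which we call the *carry*. Steps of this kind belong to the classical theory of products of unitary reflections [9]. The new difficulty here is that every reflection must be a *product reflection* $C_v(\pi)$, with $v$ a product state.

We also need to move phases between product states. Let $\operatorname{dist}(a,a')$ be the number of qubits on which their factors are not proportional. If this number is one, $C_a(\sigma)C_{a'}(-\sigma)$ is a line rotation. In general, changing one factor at a time expresses it as a telescoping product of $\operatorname{dist}(a,a')$ line rotations.

Now let $a_1,\dots,a_p$ be orthonormal product states, and let $\delta_1+\dots+\delta_p\in2\pi\mathbb Z$. With $\sigma_i=\delta_1+\dots+\delta_i$,

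$$\prod_{i=1}^pC_{a_i}(\delta_i)=\prod_{i=1}^{p-1}C_{a_i}(\sigma_i)\,C_{a_{i+1}}(-\sigma_i).\tag{9}$$

This operator therefore costs at most $\sum_{i<p}\operatorname{dist}(a_i,a_{i+1})$ line rotations.

For two qubits, $C_{11}(\phi)$ is the product of $\operatorname{diag}(1,e^{i\phi/2})\otimes I$ and the line rotation $C_{10}(-\phi/2)C_{11}(\phi/2)$. Hence $K_2(\phi)\le1$.

### B. Closing a sequence

For $N\ge3$, call the last $n=N-2$ qubits the *register*. For a unitary $A$ on the register, put

$$\widehat A=|0\rangle\langle0|\otimes I\otimes I+|1\rangle\langle1|\otimes I\otimes A.$$

If $A$ is a line rotation, $\widehat A$ costs two pulses, one for each state of qubit 2. If $A$ is a product reflection $C_v(\pi)$, then $\widehat A$ costs only one: it is a $2\pi$ pulse on the line $|1\rangle\otimes\mathbb C^2\otimes v$.

*Let $\beta$ satisfy*

$$2^{N-1}\beta+\phi\in2\pi\mathbb Z.\tag{10}$$

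*Suppose that $A$ is a product of $k_1$ product reflections and $k_2$ line rotations. Suppose also that $A$ has orthonormal product eigenvectors $a_1,\dots,a_p$, with $p\ge1$, and equals $e^{i\beta}$ on their orthogonal complement. Then*

$$K_N(\phi)\le k_1+2k_2+p+\sum_{i<p}\operatorname{dist}(a_i,a_{i+1}).\tag{11}$$

To see this, let $Z=\operatorname{diag}(1,e^{i\beta})$ act on qubit 1, and put $w=|1,1,a_p\rangle$. The operator $F=Z\,C_w(\phi)\widehat A^{-1}$ is diagonal on the $2p$ states $|1,s,a_i\rangle$, $s=0,1$, and is the identity on their orthogonal complement. Its determinant is one, by Eq. (10) and $\det\widehat A=1$.

Apply Eq. (9) to $F$, taking the pairs $(s,a_i)$ in the order

$$(0,a_1),\ (1,a_1),\ (1,a_2),\ (0,a_2),\ (0,a_3),\dots$$

This costs at most $p+\sum_{i<p}\operatorname{dist}(a_i,a_{i+1})$ pulses. Since $F\widehat A=Z\,C_w(\phi)$ has the form (4), Eq. (11) follows.

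### C. A sequence of $3\cdot2^{N-3}$ pulses

Split the register into one working qubit and $N-3$ address qubits. List the $M=2^{N-3}$ addresses $y_0,\dots,y_{M-1}$ in Gray order, so that successive addresses differ in one bit. Choose

$$\beta=\frac\pi2-\frac{\phi}{4M},\qquad \alpha_j=\pi+\frac{j\phi}{2M}.$$

Then Eq. (10) holds and $\alpha_{j+1}=\alpha_j+\pi-2\beta$. Equation (5) holds for $0\le j<M$, because $\pi/4\le\beta<\pi/2$ and

$$\pi\le\alpha_j\le\pi+\frac\phi2-\frac{\phi}{2M}\le\pi+\beta.$$

Start with the reflection $C_{|0,y_0\rangle}(\pi)$. We claim that before step $j$ the accumulated operator acts as follows:

- It equals $e^{i\beta}$ on each line $\mathbb C^2\otimes y_i$ with $i<j$.
- It has eigenvalues $e^{i\alpha_j}$ and $1$ on $\mathbb C^2\otimes y_j$.
- It is the identity on the later lines.

This is true for $j=0$. In step $j$, apply Eq. (6) in the eigenbasis on $\mathbb C^2\otimes y_j$. One product reflection gives one state of this line the phase $\beta$ and leaves a carry $c\otimes y_j$ with phase $\alpha_j+\pi-\beta$. If $j<M-1$, follow it by the line rotation

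$$C_{c\otimes y_j}(-\alpha_{j+1})\,C_{c\otimes y_{j+1}}(\alpha_{j+1}).$$

The old carry now has phase $\beta$, and the claim holds for $j+1$.

At the end, only the last carry can have a phase other than $\beta$. Equation (11) applies with $k_1=M+1$, $k_2=M-1$ and $p=1$. It gives $K_N(\phi)\le3M$, the upper bound of Eq. (1).

### D. A sequence of $(1+o(1))2^{N-2}$ pulses

To reach Eq. (2), almost every pulse must be a reflection. The obstacle is that each use of Eq. (6) tilts the carry, so it cannot simply move through a fixed basis. We instead construct long chains of reflections whose supports fit together orthogonally.

In this subsection take

$$\eta=\phi/2^{N-1},\qquad\beta=\pi-\eta,\qquad\alpha_q=\pi+(q-1)\eta.$$

Equation (10) holds, Eq. (5) holds for $1\le q\le2^{N-1}$, and $\alpha_q+\pi-\beta=\alpha_{q+1}$.

**Tiles.** Let $T$ be a $q$-dimensional subspace containing a product state $z$. Consider the operator that is $e^{i\alpha_q}$ on $z$, $e^{i\beta}$ on $T\cap z^\perp$, and the identity on $T^\perp$. If it is a product of $q$ product reflections, we call $T$ a *tile of order $q$* with carry $z$.

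Adjoin further qubits, and let $x,y$ be bit strings on them that differ in one place. Tensoring each reflection vector with $y$ shows that $T\otimes y$ is a tile. Its operator acts as $\operatorname{diag}(e^{i\alpha_q},1)$ on the line spanned by $z\otimes y$ and $z\otimes x$. By Eqs. (6) and (8), one more product reflection gives a tile of order $q+1$:

$$T'=(T\otimes y)\oplus\mathbb C(z\otimes x),\qquad z'=z\otimes\left(\cos\chi_q\,|y\rangle+(-1)^{|x|}\sin\chi_q\,|x\rangle\right).\tag{12}$$

Here $|x|$ is the Hamming weight. Since $x$ and $y$ have opposite parity, exchanging them gives a carry orthogonal to $z'$.

**Systems of tiles.** A *system of order $q$* on $r$ qubits consists of $q$ families of tiles of order $q$, with two properties.

1. Within each family the tiles are mutually orthogonal, and the orthogonal complement of their sum has an orthonormal product basis.
2. The carries of all tiles in all families are mutually orthogonal, and can be completed to an orthonormal product basis.

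The *density* of the system is its total number of tiles divided by $2^r$. On zero qubits, the single tile $T=\mathbb C$, with operator $-1$, is a system of order one and density one.

**A colouring.** To raise the order we use the colouring behind the perfect Lee codes of Golomb and Welch [10]. Fix an integer $b\ge2$. Take $\lfloor q/2\rfloor$ new blocks of $b$ qubits, and one additional qubit if $q$ is odd. This is at most $qb/2$ qubits.

For a string $x$ on these qubits, let $n_h\in\{0,\dots,2^b-1\}$ be the position of its $h$th block in Gray order. Let $\epsilon$ be its additional bit, with $\epsilon=0$ for even $q$. Give $x$ the colour

$$\sum_{h=1}^{\lfloor q/2\rfloor}h\,n_h+\frac{q+1}{2}\,\epsilon\pmod{q+1}.$$

Join two strings if they differ only by $\pm1$ in one $n_h$, or only in $\epsilon$. Joined strings differ in one bit. The neighbours of any string have distinct colours, all different from its own.

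Call a string *full* if it has $q$ neighbours. A string fails to be full only if some $n_h$ is $0$ or $2^b-1$. Thus at least a fraction $1-q2^{-b}$ of the strings are full.

König's edge-colouring theorem states that the edges of a bipartite graph of maximum degree $q$ split into $q$ matchings. Our graph is bipartite, so we can label its edges $1,\dots,q$ with distinct labels at each vertex.

**Raising the order.** Take a system of order $q$, with families numbered $1,\dots,q$. For every full string $x$, every label $i$ and every tile of family $i$, form the tile (12), where $y$ is the neighbour of $x$ along the edge labelled $i$. Sort the new tiles into $q+1$ families by the colour of $x$.

To check property 1, fix a colour $\sigma$ and decompose the new space according to the string $u$ on the new qubits. Each new tile is a direct sum of its parts in these components. There are three cases.

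- If $u$ is full and has colour $\sigma$, the parts lying over $u$ are the old carries, each occurring once.
- If $u$ is a neighbour of a full string of colour $\sigma$, that string is unique. The parts lying over $u$ are then the tiles of one old family, each occurring once.
- Otherwise no part lies over $u$.

In each case the parts are orthogonal and their complement has an orthonormal product basis, by the properties of the old system. This proves property 1.

To check property 2, note that new carries from different old carries are orthogonal. Those from one old carry $z$ in family $i$ lie in the lines spanned by $z\otimes x$ and $z\otimes y$, where $\{x,y\}$ has label $i$. These edges form a matching, so the lines are orthogonal. Each line contains at most two new carries, and these are orthogonal by Eq. (12).

Complete the carries to a basis within each such line, and add $z\otimes u$ for each string $u$ that the matching misses. Finally, tensor the remaining vectors of the old product basis with all strings. The result is an orthonormal product basis, which proves property 2.

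We have obtained a system of order $q+1$. Its density is the old density multiplied by the fraction of full strings.

**Counting pulses.** For $n\ge16$, choose

$$\ell=\left\lfloor\sqrt{n/\log_2n}\right\rfloor\ge2,\qquad b=\lceil3\log_2\ell\rceil\le4\log_2\ell.$$

Carry out the step above for $q=1,\dots,\ell-1$. This gives a system of order $\ell$ whose number of qubits $r$ and density $\rho$ satisfy

$$r\le\frac{b\ell^2}{4}\le\frac n2,\qquad \rho\ge1-\sum_{q<\ell}q2^{-b}\ge1-\frac1{2\ell}.$$

Its largest family has $J$ tiles, with $\rho2^r\le\ell J\le2^r$. Apply the operators of these tiles once for each basis state of the remaining $n-r$ register qubits. The resulting operator $A$ uses $k_1=\ell J2^{n-r}\le2^n$ product reflections, and $k_2=0$.

The exceptional eigenvectors in Eq. (11) are the carries and a product basis of the uncovered subspace, each tensored with the basis states of the remaining qubits. Their number is

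$$p=2^{n-r}(J+2^r-\ell J)\le\frac{3}{2\ell}\,2^n.$$

List them in groups of $2^{n-r}$, running through the last $n-r$ qubits in Gray order within each group. Steps within a group have distance one, and steps between groups have distance at most $n$. The total distance is at most $p+np\,2^{r-n}\le2p$. Equation (11) now gives

$$K_N(\phi)\le2^n+3p\le2^{N-2}\left(1+\frac{9}{2\ell}\right).\tag{13}$$

This is the upper bound in Eq. (2).

### E. The lower bound

Let $N\ge2$, and let $V=\Lambda C_w(\phi)$ be a product of $k$ line rotations. Then

$$\det V=1,\qquad\operatorname{rank}(V-I)\le2k.\tag{14}$$

The second relation is the standard subadditivity of $\operatorname{rank}(V-I)$ under products, also used for two-level factorizations in Ref. [11].

We need one observation. *If a unitary has a nonscalar one-qubit tensor factor, each of its eigenvalues has multiplicity at most half the dimension.* Indeed, its eigenvalues come in pairs $\lambda_1\mu\ne\lambda_2\mu$, where $\lambda_1,\lambda_2$ are the eigenvalues of that factor.

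If $\Lambda$ is not scalar, it follows that $\dim\ker(\Lambda-I)\le2^{N-1}$. Since $V$ and $\Lambda$ agree on $w^\perp$, we get $\dim\ker(V-I)\le2^{N-1}+1$.

If $\Lambda=\omega I$, then $\omega^{2^N}e^{i\phi}=1$ forces $\omega\ne1$. In this case $\dim\ker(V-I)\le1$.

In both cases $2k\ge2^{N-1}-1$, and hence $k\ge2^{N-2}$. This completes the proofs of Eqs. (1) and (2), and shows that $K_2(\phi)=1$.

Only Eq. (14) was used. Equations (1) and (2) therefore remain valid if a pulse may be any $SU(2)$ operation on any two levels, including a multiple-quantum transition.

### F. Reduced gates

A reduced gate $C_w(\phi)\otimes I$ places its condition on only $m$ of the $N$ qubits, with $2\le m<N$. Let $K_{N,m}(\phi)$ be its minimal pulse count. The construction of Ref. [1] uses $3(2^{N-1}-2^{N-m})$ pulses. We show that

$$2^{N-2}\le K_{N,m}(\phi)\le2^{N-m}K_m(\phi)\qquad\text{if }(2^{N-1}-2^{N-m})\phi\notin2\pi\mathbb Z.\tag{15}$$

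For the upper bound, which holds for every $\phi$, repeat each line rotation for all basis states of the other $N-m$ qubits.

For the lower bound, suppose that $V=\Lambda(C_w(\phi)\otimes I)$ uses $k<2^{N-2}$ line rotations. Then $\dim\ker(V-I)>2^{N-1}$. By the observation above, $\Lambda$ is scalar on each of the other $N-m$ qubits. Thus

$$V=V'\otimes I,\qquad V'=\omega L\,C_w(\phi),\qquad L\in SU(2)^{\otimes m}.$$

Put $h=2^{m-1}$, so that $\dim\ker(V'-I)\ge h+1$. The space $E=\ker(V'-I)\cap w^\perp$ has dimension at least $h$, and $\omega L$ is the identity on it. The spectrum of $L$ is invariant under inversion, so $\omega L$ also has the eigenvalue $\omega^2$ with multiplicity at least $h$.

If $\omega^2=1$, then $\det V'=e^{i\phi}$.

If $\omega^2\ne1$, then $\dim E=h$ and $\omega L$ equals $\omega^2$ on $E^\perp$, which contains $w$. The eigenvalues of $V'$ are $1$, $\omega^2$ and $\omega^2e^{i\phi}$, listed $h$ times, $h-1$ times and once. The last must equal one, so $\det V'=e^{-i(h-1)\phi}$.

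In either case, $(\det V')^{2^{N-m}}=1$ gives $(h-1)2^{N-m}\phi\in2\pi\mathbb Z$, contrary to the hypothesis. This proves Eq. (15).

Under that hypothesis, the minimum is exactly $2^{N-2}$ for $m=2$ and at most $3\cdot2^{N-3}$ for every $m$. It is $(1+o(1))2^{N-2}$ as $m\to\infty$. Some hypothesis is needed for the lower bound, since for $\phi=\pi$ it suffices to apply $2^{N-m-1}$ pulses of angle $2\pi$.

## III. The gate without spin-selective pulses

In quadrupolar and strongly coupled systems, individual qubits cannot be rotated by spin-selective pulses. Consider therefore $D=2^N$ levels and a connected graph of allowed transitions. The only operations are now the pulses (3) on the edges of this graph.

Let $\phi\notin2\pi\mathbb Z$. If $\phi/2\pi$ is rational with odd denominator $\nu$ in lowest terms, put $s=\lfloor(D-1)/\nu\rfloor$. For every other $\phi$, put $s=0$. *Every sequence for $C_w(\phi)$ has at least*

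$$2(2^N-1-s)\tag{16}$$

*pulses. This number is attained on every connected transition graph when $s=0$, and on the graph of single-bit transitions for every $\phi$.*

The lower bound rests on the following statement. *Suppose that a product $G_k\cdots G_1$ of nondiagonal two-level unitaries is diagonal. If the pairs of levels on which they act form a graph with $\kappa$ components, isolated levels included, then*

$$k\ge2(D-\kappa).\tag{17}$$

For transpositions this is the classical bound of Hurwitz [12]. We reduce the unitary case, by a rescaling, to a rank argument of the kind behind Scott's inequality [13].

Choose $\psi_0$ so that none of the vectors $\psi_i=G_i\cdots G_1\psi_0$, $0\le i\le k$, has a zero coordinate. This excludes only finitely many hyperplanes. Put

$$\Psi_i=\operatorname{diag}(\psi_i),\qquad g_i=\Psi_i^{-1}G_i\Psi_{i-1}.$$

Each $g_i$ fixes the all-ones vector. Their product is diagonal and fixes this vector, so $g_k\cdots g_1=I$.

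If $G_i$ acts on the levels $x_i,y_i$, then $g_i$ is the identity outside these levels, and both of its off-diagonal entries there are nonzero. The rows of $g_i-I$ sum to zero. Therefore

$$g_i=I+u_it_i^{\mathsf T},\qquad t_i=e_{x_i}-e_{y_i},$$

where the $e_x$ are coordinate vectors and $u_i$ has support exactly $\{x_i,y_i\}$. Telescoping gives

$$0=g_k\cdots g_1-I=\sum_{i=1}^k\tilde u_i\,t_i^{\mathsf T},\qquad\tilde u_i=g_k\cdots g_{i+1}u_i.\tag{18}$$

Each $\tilde u_i$ equals $u_i$ plus a combination of later $u_j$. Hence the $\tilde u_i$ and the $u_i$ have the same span.

Vectors whose supports are the distinct edges of a forest are linearly independent, as one sees by removing leaves. A spanning forest has $D-\kappa$ edges. So the $D\times k$ matrices $X$ and $Y$, with columns $\tilde u_i$ and $t_i$, both have rank at least $D-\kappa$. Equation (18) says $XY^{\mathsf T}=0$, which implies $\operatorname{rank}X+\operatorname{rank}Y\le k$. This proves Eq. (17).

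Now let a pulse sequence produce $e^{i\gamma}C_w(\phi)$. Its determinant gives $D\gamma+\phi\in2\pi\mathbb Z$. Any diagonal pulse has entries $\pm1$, and moving it to the end changes only the phases $\xi$ of other pulses. Equation (17) thus applies to the nondiagonal pulses. On each component of their graph, the whole sequence has determinant $\pm1$.

A component with $j$ levels that does not contain $w$ therefore satisfies $j\gamma=\pi\mu$ for an integer $\mu$. It follows that

$$\frac{\phi}{2\pi}\equiv-\frac{2^{N-1}\mu}{j}\pmod 1.$$

Since $j<2^N$, the denominator of this fraction in lowest terms is odd, and it divides $j$. There are consequently at most $s$ such components. Hence $\kappa\le s+1$, and Eq. (17) gives the lower bound (16).

For attainment we use the geometric phase construction [2,4]: two $\pi$ pulses on one transition produce any $C_x(\sigma)C_y(-\sigma)$. By treating the leaves of a spanning tree in turn, one obtains any diagonal unitary of determinant one on $j$ connected levels with at most $2(j-1)$ pulses. When $s=0$, apply this to all levels with $\gamma=-\phi/D$.

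When $s>0$, the integer $D$ is invertible modulo $\nu$. We can therefore choose $\gamma$ with both $\nu\gamma$ and $D\gamma+\phi$ in $2\pi\mathbb Z$. Cut a Gray path ending at $w$ into $s$ segments of $\nu$ levels and a final segment containing $w$. The target has determinant one on each segment, so $2(D-1-s)$ pulses suffice.

The same argument covers reduced gates with $\phi/\pi$ irrational. A component with $j$ levels, of which $a$ satisfy the gate's condition, obeys $j\gamma+a\phi\in\pi\mathbb Z$. Also $2^N\gamma+2^{N-m}\phi\in2\pi\mathbb Z$. Eliminating $\gamma$ gives $(a-j2^{-m})\phi\in\pi\mathbb Q$, so $j=2^ma$ and $\kappa\le2^{N-m}$. With single-bit transitions the minimum is therefore exactly $2(2^N-2^{N-m})$, attained by treating each $m$-qubit subcube separately.

## IV. Applications

### A. Grover's search algorithm

Up to local unitaries, the sign flip and the inversion about the average are both gates $C_w(\pi)$. Table I compares their pulse counts when spin-selective pulses are available.

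**Table I.** Transition-selective pulses per conditional phase shift gate.

| Method | $N=2$ | 3 | 4 | 5 | 6 | Leading term |
|---|---|---|---|---|---|---|
| Composite $z$-pulses [1] | 3 | 9 | 21 | 45 | 93 | $6\cdot2^{N-2}$ |
| Pairs of $\pi$ pulses, as in [2] | 2 | 6 | 14 | 30 | 62 | $4\cdot2^{N-2}$ |
| One pulse per $z$-rotation | 1 | 3 | 7 | 15 | 31 | $2\cdot2^{N-2}$ |
| This work | 1 | 3 | 6 | 12 | 24 | $2^{N-2}$ |
| Lower bound | 1 | 2 | 4 | 8 | 16 | $2^{N-2}$ |

For four qubits, Sec. II C has $\beta=3\pi/8$. Let $v_1,c_1$ be given by Eq. (6) with $\alpha=\pi$. Let $v_2,c_2$ be given by Eq. (6) with $\alpha=5\pi/4$, in the basis $c_1,c_1^\perp$. Write $R(\sigma)=\operatorname{diag}(e^{-i\sigma},e^{i\sigma})$. In time order, the six line rotations are:

1. $-I$ on $|1\rangle\otimes\mathbb C^2\otimes|0\rangle\otimes|0\rangle$;
2. $-I$ on $|1\rangle\otimes\mathbb C^2\otimes v_1\otimes|0\rangle$;
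3. $R(5\pi/4)$ on $|1\rangle\otimes|0\rangle\otimes c_1\otimes\mathbb C^2$;
4. $R(5\pi/4)$ on $|1\rangle\otimes|1\rangle\otimes c_1\otimes\mathbb C^2$;
5. $-I$ on $|1\rangle\otimes\mathbb C^2\otimes v_2\otimes|1\rangle$;
6. $R(3\pi/2)$ on $|1\rangle\otimes\mathbb C^2\otimes c_2\otimes|1\rangle$.

After the fifth, the two states $|1,s,c_2,1\rangle$ have phase $15\pi/8$. The rest of the subspace with qubit 1 in $|1\rangle$ has phase $3\pi/8$. The sixth changes the two exceptional phases to $3\pi/8$ and $3\pi/8+3\pi$. A $z$-rotation of qubit 1 removes the common phase, and local conjugation takes $|1,1,c_2,1\rangle$ to the searched state.

Without spin-selective pulses, Eq. (16) gives exactly $2(2^N-1)$ pulses per gate. If pulses on disjoint transitions are applied simultaneously, each step contains at most $2^{N-1}$ of them, so at least four steps are needed for $N\ge3$. The spin-7/2 sequence of Gopinath and Kumar [4], with fourteen pulses in four such steps, is therefore optimal in both respects.

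### B. Quantum Fourier transform

The standard Fourier transform circuit uses reduced gates with $m=2$. By Eq. (15), each needs exactly $2^{N-2}$ pulses whenever $2^{N-2}\phi\notin2\pi\mathbb Z$. For three qubits the angles are $\pi/2$ and $\pi/4$. Each of these gates therefore needs exactly two transition-selective pulses, compared with six in Ref. [1].

## V. Conclusion

With spin-selective pulses available, the conditional phase shift gate requires asymptotically one transition-selective pulse for every four levels, and this number suffices. The saving comes from $2\pi$ pulses with tilted control states, each of which gives two levels their final phase. Without spin-selective pulses, the minimum is given by Eq. (16).

These results concern the number of pulses. Their effect on gate duration depends on the cost of a $2\pi$ pulse and of the intervening spin-selective rotations. The sequence of Sec. II C is the relevant one for small systems, since the estimate (13) improves on it only when $N$ reaches about a thousand. The exact value of $K_N(\phi)$ for $N\ge3$ remains open.
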